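\documentclass[12pt,reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
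\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A dichotomy for algebra norms on quotients of $\mathscr{B}(X)$]{A dichotomy for algebra norms on quotients of the algebra of bounded operators on a classical Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnott and Laustsen gave examples of Banach spaces $X$ for which every quotient of $\B(X)$ by a closed ideal has a unique algebra norm. We determine all spaces with this property in two classes:
\begin{itemize}
\item an infinite $\ell_q$-sum of non-zero $\ell_p$-spaces of arbitrary dimensions, where $1\le p,q\le\infty$ and $c_0$ replaces $\ell_\infty$, has it if and only if $p=q$, or the dimensions are bounded by an integer, or $p=2$ and all the dimensions are finite;
\item $C(K)$, for $K$ a compact metric space or an ordinal interval, has it if and only if $K^{(\omega)}=\emptyset$.
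\end{itemize}
For every other space in these classes, $\B(X)$ has $2^{\cc}$ quotients, each carrying $2^{\cc}$ inequivalent algebra norms. In particular there are $2^{\cc}$ closed ideals of operators on $(\bigoplus_n\ell_1^n)_{c_0}$, which answers a question of Laustsen, Odell, Schlumprecht and Zs\'ak. We also show that the property fails for $C_0(K_{\cA})$ for a suitable Mr\'owka space $K_{\cA}$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\noindent A submultiplicative norm on a real or complex algebra is called an \emph{algebra norm}. A normed algebra has a \emph{unique algebra norm} if all algebra norms on it, complete or not, are equivalent. We study this property for quotients of the algebra $\B(X)$ of bounded operators on a Banach space $X$. Call $X$ \emph{tame} if $\B(X)/\I$ has a unique algebra norm for each closed ideal $\I$. It is equivalent to require that all homomorphisms from $\B(X)$ into Banach algebras be continuous with closed range \cite[Section~2]{AL}.

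Set $E_r=\ell_r$ for $1\le r<\infty$ and $E_\infty=c_0$, and let $E_r(\Delta)$ be the corresponding space over a set $\Delta$. The results closest to ours are as follows.
\begin{enumerate}[(i)]
\item Meyer \cite{M} and Ware \cite{W} showed that $E_r(\Delta)$ is tame, for countable and uncountable $\Delta$ respectively. Ware also proved that the Calkin algebra of $(\bigoplus_{n\in\N}\ell_p^n)_{E_q}$ has a unique algebra norm for all $p$ and $q$.
\item The main theorem of Arnott and Laustsen \cite[Theorem~1.1]{AL} says that $(\bigoplus_{n\in\N}\ell_2^n)_{E_q}$ and $(\bigoplus_{n\in\N}\ell_2^n)_{E_q}\oplus E_q(\Gamma)$ are tame for $q\in\{1,\infty\}$, and that so is $C_0(K_{\cA})$ for a Mr\'owka space $K_{\cA}$ constructed to have ``few operators''. Their proofs start from complete lists of the closed ideals.
\item Acuaviva \cite{Ac} proved that $\B(C[0,\alpha])$ and its Calkin algebra have unique algebra norms for every ordinal $\alpha$.
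\item Johnson and Phillips, in work reported in \cite{AL}, showed that $L_p[0,1]$ is not tame for $1<p<\infty$, $p\ne2$. Cuellar Carrera and Ferenczi \cite{CF} found inequivalent algebra norms on a quotient of $\B(Z_2)$, where $Z_2$ is the Kalton--Peck space.
\end{enumerate}

Our aim is to replace the examples in (ii) by classifications. It turns out that tameness, when it fails, fails very badly. Call $X$ \emph{wild} if $\B(X)$ contains at least $2^{\cc}$ closed ideals $\I$ such that $\B(X)/\I$ carries at least $2^{\cc}$ pairwise inequivalent algebra norms. Neither number can be larger for separable $X$, because $\B(X)$ then has cardinality $\cc$.

\begin{theorem}\label{main}
Let $1\le p,q\le\infty$, let $(\Delta_\gamma)_{\gamma\in\Gamma}$ be an infinite family of non-empty sets, and set $X=\bigl(\bigoplus_{\gamma\in\Gamma}E_p(\Delta_\gamma)\bigr)_{E_q}$.
\begin{enumerate}[\normalfont(i)]
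\item $X$ is tame if $p=q$, or if the cardinalities $|\Delta_\gamma|$ are bounded by an integer, or if $p=2$ and every $\Delta_\gamma$ is finite.
\item In all other cases $X$ is wild.
\end{enumerate}
\end{theorem}

Part (i) contains the first two clauses of \cite[Theorem~1.1]{AL}. It also covers, for instance, the $c_0$-sum of uncountably many copies of $(\bigoplus_n\ell_2^n)_{c_0}$, and its proof uses no classification of ideals. Part (ii) has the following consequence.

\begin{corollary}\label{ideals}
Let $1\le p,q\le\infty$ with $p\notin\{2,q\}$. Then $\B\bigl((\bigoplus_{n\in\N}\ell_p^n)_{E_q}\bigr)$ contains exactly $2^{\cc}$ closed ideals. So does $\B(\ell_1\oplus c_0)$.
\end{corollary}

Laustsen, Odell, Schlumprecht and Zs\'ak \cite{LOSZ} asked whether, on $(\bigoplus_n\ell_1^n)_{c_0}$, the closure of the ideal of operators factoring through $c_0$ equals the unique maximal ideal. They showed that there would then be only four closed ideals, so the answer is negative. For $\ell_1\oplus c_0$, an $\omega_1$-chain of closed ideals was found in \cite{SW}.

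Our second theorem concerns the remaining clause of \cite[Theorem~1.1]{AL}. We write $K^{(\omega)}$ for the intersection of the Cantor--Bendixson derivatives of $K$ of finite order.

\begin{theorem}\label{mainCK}
\begin{enumerate}[\normalfont(i)]
\item Let $K$ be a compact metric space or an ordinal interval $[0,\alpha]$. Then $C(K)$ is tame if $K^{(\omega)}=\emptyset$, and wild otherwise.
\item There is an uncountable, almost disjoint family $\cA$ of infinite subsets of $\N$ such that $C_0(K_{\cA})$ is not tame.
\end{enumerate}
\end{theorem}

Thus the hypothesis of ``few operators'' cannot be omitted from \cite{AL}, and Acuaviva's theorem extends to all quotients precisely when $\alpha<\omega^\omega$. Our proofs of wildness apply to every Banach space containing one of these wild spaces as a complemented subspace, such as $L_p[0,1]$ for $1<p<\infty$, $p\ne2$. We do not treat $L_1[0,1]$, $\ell_\infty$, or general non-metrizable $K$.

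Section~\ref{S:prelim} gives criteria for tameness and wildness and reduces Theorem~\ref{main} to three statements. The positive one is proved in Section~\ref{S:tame}. Section~\ref{S:fd} contains the main construction, which uses graphs without short cycles, and Section~\ref{S:wild} deduces the two negative statements. Theorem~\ref{mainCK} is proved in Section~\ref{S:CK}.

\section{Preliminaries and a skeleton proof of Theorem~\ref{main}}\label{S:prelim}

\noindent The scalar field $\K$ is $\R$ or $\mathbb{C}$. We write $[n]=\{1,\dots,n\}$, and $p'$ for the conjugate exponent of $p$. The symbols $\xi_j$ denote independent random signs, and $\Ex$ denotes expectation. An operator $R$ \emph{factors through $T$ with constant $C$} if $R=UTV$ with $\|U\|\,\|V\|\le C$. To factor through a space means to factor through its identity operator.

For a direct sum $X$ indexed by $\Gamma$, the coordinate embeddings and projections are $J_\gamma$ and $Q_\gamma$, and $P_M$ is the natural projection onto the subspace $X_M$ of vectors supported in $M\subseteq\Gamma$. An operator $R$ between direct sums has the matrix $R_{\beta,\gamma}=Q_\beta RJ_\gamma$. It has \emph{finite rows} (\emph{columns}) if each row (column) has only finitely many non-zero entries. If its domain is an $\ell_1$-sum, then $\|R\|=\sup_\gamma\|RJ_\gamma\|$.

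Following \cite{AL}, a normed algebra has the \emph{$C$-IFP} (idempotent factorization property) if, for each element $a$ of norm $1$, there are $b,c$ with $\|b\|\,\|c\|\le C$ such that $bac$ is a non-zero idempotent. The next lemma is the strategy of \cite{AL}, where the use of idempotents is credited to Johnson and Phillips.

\begin{lemma}\label{L:tame}
Suppose that $X\cong X\oplus X$ and that every quotient of $\B(X)$ by a closed ideal has the $C$-IFP for some $C$. Then $X$ is tame.
\end{lemma}

\begin{proof}
Let $\nu$ be an algebra norm on such a quotient. Since $X\cong X\oplus X$, B.~E.~Johnson's theorem \cite{J} says that all homomorphisms from $\B(X)$ into Banach algebras are continuous. Hence $\nu\le L\|\cdot\|$ for some $L$. With $a,b,c$ as above, $1\le\nu(bac)\le L^2C\nu(a)$.
\end{proof}

Wildness will come from the following notion.

\begin{definition}
A family $(T_\rho)_{\rho\in\R}$ in $\B(Y,Z)$ is \emph{independent} if, for each $\rho$, there is $\Phi_\rho\in\B(Y,Z)^*$ with $\Phi_\rho(T_\rho)\ne0$ and
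\[
\Phi_\rho(AT_\sigma B)=\Phi_\rho(AT_\rho ST_\rho B)=0
\]
for all $\sigma\ne\rho$, $A\in\B(Z)$, $B\in\B(Y)$ and $S\in\B(Z,Y)$.
\end{definition}

\begin{proposition}\label{P:wild}
Suppose that $\B(Y,Z)$ contains an independent family and that each of $Y$ and $Z$ is isomorphic to a complemented subspace of $X$. Then $X$ is wild.
\end{proposition}

\begin{proof}
Take a left invertible $J\in\B(Z,X)$ and a right invertible $Q\in\B(X,Y)$. Set $t_\rho=JT_\rho Q$, and define closed ideals
\[
\I_\rho=\{R\in\B(X):\Phi_\rho(ARB)=0\text{ for all }A\in\B(X,Z),\ B\in\B(Y,X)\}.
\]
Then $t_\sigma\in\I_\rho$ if and only if $\sigma\ne\rho$. After scaling, $\|t_\rho+\I_\rho\|=1$. Let $\J$ be the algebraic ideal generated by all the $t_\rho$. By independence, a product of two elements of $\J$ lies in every $\I_\rho$. For $w\colon\R\to[0,1]$, define seminorms on $\B(X)$ by
\[
\mu_w(a)=\sup_\rho w(\rho)\|a+\I_\rho\|,\qquad \nu_w(a)=\inf_{x\in\J}\bigl(\|a-x\|+\mu_w(x)\bigr).
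\]
For $x,y\in\J$ we have $ab=(a-x)(b-y)+z$, where $z=(a-x)y+x(b-y)+xy\in\J$ satisfies
\[
\mu_w(z)\le\|a-x\|\mu_w(y)+\mu_w(x)\|b-y\|.
\]
Hence $\nu_w$ is submultiplicative. Moreover, $\max\{\mu_w,\operatorname{dist}(\cdot,\J)\}\le\nu_w\le\|\cdot\|$, and $\nu_w=\mu_w$ on $\overline{\J}$. Therefore $\nu_w(t_\rho)=w(\rho)$, and $\nu_w$ induces an algebra norm on the quotient by
\[
\ker\nu_w=\overline{\J}\cap\bigcap_{\rho\in D}\I_\rho,\qquad\text{where }D=\{\rho:w(\rho)>0\}.
\]
Distinct sets $D$ give distinct ideals. Fix one of the $2^{\cc}$ sets $D\supseteq[0,\infty)$. For $\Lambda\subseteq[0,1)$, let $w(\rho)=1/(1+\rho)$ on $\Lambda+\N$, and $w=1$ on the rest of $D$. Distinct sets $\Lambda$ give inequivalent norms on the same quotient.
\end{proof}

We obtain independent families from diagonal operators and almost disjoint sets, a device taken from \cite{JS} and \cite{FSZ}. Let $Y$ and $Z$ be direct sums of sequences $(Y_r)$ and $(Z_r)$. Suppose that we are given uniformly bounded operators $T_r\in\B(Y_r,Z_r)$, and uniformly bounded functionals $\phi_r\in\B(Y_r,Z_r)^*$ with $\phi_r(T_r)=1$. For $N\subseteq\N$, let $T_N\colon Y\to Z$ be the diagonal operator with entries $T_r$ for $r\in N$ and $0$ elsewhere; it will be bounded in each application. For $R\in\B(Y,Z)$, write $\phi_s(R)$ for $\phi_s(Q_sRJ_s)$.

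\begin{lemma}\label{L:diag}
Suppose that, for all $N\subseteq\N$ and all contractions $A\in\B(Z)$, $B\in\B(Y)$ and $S\in\B(Z,Y)$,
\begin{equation}\label{eq:diag}
\lim_{s\to\infty,\ s\notin N}\phi_s(AT_NB)=0\qquad\text{and}\qquad\lim_{s\to\infty}\phi_s(AT_NST_NB)=0,
\end{equation}
the first condition being void for cofinite $N$. Then $\B(Y,Z)$ contains an independent family.
\end{lemma}

\begin{proof}
Take infinite sets $N_\rho\subseteq\N$ ($\rho\in\R$) with finite pairwise intersections. Use the operators $T_{N_\rho}$, and let $\Phi_\rho$ be a weak* cluster point of the sequence $(\phi_s)_{s\in N_\rho}$.
\end{proof}

\begin{proof}[Skeleton proof of Theorem~\ref{main}]
In each case of (i), $X$ is isomorphic to an infinite $E_q$-sum of non-zero, finite-dimensional Hilbert spaces. Let $1<q<\infty$. The spaces $\ell_2^n$ are uniformly complemented in $\ell_q$, so Pe\l czy\'nski's decomposition method shows that such a sum is isomorphic to some $\ell_q(\Delta)$. This space is tame by \cite{M,W}. For $q\in\{1,\infty\}$, we verify the hypotheses of Lemma~\ref{L:tame} in Theorem~\ref{T:factor} and Lemma~\ref{L:square}.

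In (ii) we have $p\ne q$. If some $\Delta_\gamma$ is infinite, then $E_p$ and $E_q$ are both complemented in $X$. Otherwise $p\ne2$, and $X$ contains a complemented copy of $(\bigoplus_n\ell_p^n)_{E_q}$. By Proposition~\ref{P:wild}, it suffices to find an independent family in each of these two situations. This is done in Propositions~\ref{P:pq} and~\ref{P:sum}, respectively.
\end{proof}

\section{The proof of Theorem~\ref{main}(i)}\label{S:tame}

\noindent In this section $E=c_0$ or $E=\ell_1$, and $X=(\bigoplus_{\gamma\in\Gamma}H_\gamma)_E$, where $\Gamma$ is infinite and the $H_\gamma$ are non-zero, finite-dimensional Hilbert spaces.

\begin{theorem}\label{T:factor}
Let $\I$ be a closed ideal of $\B(X)$, let $C>2$, and suppose that $\|T+\I\|=1$. Then there are a Banach space $Y$ and operators $U\in\B(X,Y)$ and $V\in\B(Y,X)$ with
\[
UTV=I_Y,\qquad\|U\|\,\|V\|\le C\qquad\text{and}\qquad VUT\notin\I.
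\]
Since $VUT$ is idempotent, $\B(X)/\I$ has the $C$-IFP.
\end{theorem}

This also lowers the constant $4$ obtained for the spaces in \cite[Section~5]{AL}. Remark~\ref{R:two} shows that $2$ is optimal in the present generality.

We shall twice use the following selection principle. Let $\kappa$ be an infinite cardinal, and let $(\cF_\alpha)$ be at most $\kappa$ families, each consisting of at least $\kappa$ pairwise disjoint, non-empty finite sets. Then one can choose pairwise disjoint sets $M_\alpha\in\cF_\alpha$. Indeed, in a recursion of length at most $\kappa$, fewer than $\kappa$ points have been used at each stage.

\begin{lemma}\label{L:square}
$X\cong X\oplus X$.
\end{lemma}

\begin{proof}
Take the least $n$ for which $\Gamma'=\{\gamma:\dim H_\gamma\ge n\}$ has minimal cardinality. Each of $\Gamma'$ and $\Gamma\setminus\Gamma'$ is empty or infinite. The space $X_{\Gamma\setminus\Gamma'}\cong E(\Gamma\setminus\Gamma')$ is isomorphic to its square. If $\Gamma'$ is infinite, the selection principle gives an injection $\iota\colon\N\times\Gamma'\to\Gamma'$ with $\dim H_{\iota(j,\gamma)}\ge\dim H_\gamma$. So $X_{\Gamma'}$ contains a complemented copy of the $E$-sum of countably many copies of itself, and it is isomorphic to that sum by Pe\l czy\'nski's method.
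\end{proof}

The next lemma is a Hilbert-space-valued form of the paving lemma for $\ell_1$; see \cite{KM} for the scalar case and its history.

\begin{lemma}\label{L:paving}
Let $W$ be an operator with zero diagonal on an $\ell_1$-sum of Hilbert spaces indexed by $\Lambda$, and let $\eta>0$. Then $\Lambda$ can be partitioned into finitely many sets $M$ with $\|P_MWP_M\|\le\eta$.
\end{lemma}

\begin{proof}
Fix an integer $k>(2\|W\|/\eta)^2$. Given $\alpha\in\Lambda$ and disjoint sets $D_1,\dots,D_k\subseteq\Lambda$, we have $\|P_{D_j}WJ_\alpha\|\le\eta/2$ for some $j$. For otherwise there are unit vectors $x_j$ with $\|P_{D_j}WJ_\alpha x_j\|>\eta/2$, and
\[
\|W\|\sqrt k\ge\Ex\Bigl\|WJ_\alpha\sum_l\xi_lx_l\Bigr\|\ge\sum_j\Ex\Bigl\|P_{D_j}WJ_\alpha\sum_l\xi_lx_l\Bigr\|\ge\frac{k\eta}2.
\]
Suppose that $\Lambda$ is finite, and order it. Colour its elements in increasing order with $k$ colours, so that for each $\alpha$ the set $D$ of earlier elements of the same colour satisfies $\|P_DWJ_\alpha\|\le\eta/2$. Do the same in decreasing order. The common refinement of the two colourings is a partition of the required kind into at most $k^2$ sets. The general case follows from compactness of $[k^2]^\Lambda$.
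\end{proof}

The following estimate is in the spirit of the index arguments in \cite{LLR,LSZ}.

\begin{lemma}\label{L:local}
Let $M\subseteq\Gamma$ be finite, let $R$ be an operator from a Hilbert space into $(\bigoplus_{\beta\in M}H_\beta)_{\ell_1}$, let $0<a<b$, and let $k,n\in\N$ satisfy $k(b-a)\ge n\|R\|$. Suppose that $I_{\ell_2^n}$ does not factor through $R$ with constant $1/a$. Then there are orthogonal projections $\pi_\beta\in\B(H_\beta)$ of rank at most $k$ such that $\|(\bigoplus_\beta(I-\pi_\beta))R\|\le b$.
\end{lemma}

\begin{proof}
Suppose not. We choose orthonormal vectors $x_1,\dots,x_k$ recursively. Let $\pi_\beta^j$ be the orthogonal projection onto $\operatorname{span}\{Q_\beta Rx_l:l<j\}$. The operator $R_j=(\bigoplus_\beta(I-\pi^j_\beta))R$ has norm greater than $b$ and annihilates $x_1,\dots,x_{j-1}$. So there is a unit vector $x_j$ orthogonal to these with $\|R_jx_j\|>b$.

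Let $f_{j,\beta}$ be the normalization of $Q_\beta R_jx_j$, or $0$ if that vector vanishes. For fixed $\beta$ these vectors are orthogonal, so $Uy=\bigl(\sum_\beta\langle y_\beta,f_{j,\beta}\rangle\bigr)_{j\le k}$ defines a contraction into $\ell_2^k$. With $Ve_j=x_j$, we have $\tr(URV)=\sum_j\|R_jx_j\|>kb\ge ka+n\|R\|$. Hence at least $n$ singular values of $URV$ exceed $a$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:factor}]
If $\I=\{0\}$, take $Y=\K$. Otherwise $\I$ contains the finite-rank operators. Call a Banach space \emph{negligible} if every operator on $X$ which factors through it belongs to $\I$. Finite-dimensional spaces are negligible, and the class is stable under isomorphisms, finite direct sums and passage to complemented subspaces. If $UTV=I_Y$ and $VUT\in\I$, then $Y$ is negligible because $AB=AUT(VUT)VB$ for $A\in\B(Y,X)$ and $B\in\B(X,Y)$. Assuming that the theorem fails, we therefore have:
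\begin{equation}\label{eq:negl}
Y\text{ is negligible whenever }I_Y\text{ factors through }T\text{ with constant }C.
\end{equation}
We shall deduce that $\|T+\I\|<1$.

Choose $1/C<a<b<1/2$, and then $\eta>0$ with $a-2\eta\ge1/C$ and $a+b+\eta<1$. There is $S\in\B(X)$ with $\|T-S\|\le\eta$ which has finite columns, and which also has finite rows if $E=c_0$. For $E=\ell_1$, truncate each column. For $E=c_0$, all rows and columns of $T$ have countable support, so $T$ is block diagonal with countable blocks. In each block, truncate the $j$th column and the $j$th row with errors at most $2^{-j-1}\eta$, as in \cite[Lemma~2.7]{LLR}.

Call a finite set $M\subseteq\Gamma$ an \emph{$n$-block} if $I_{\ell_2^n}$ factors through $P_MSP_M$ with constant $1/a$.

\smallskip\noindent\textbf{Step 1.} \emph{If $(M_\alpha)_{\alpha\in\Lambda}$ are pairwise disjoint and $M_\alpha$ is an $n_\alpha$-block, then the space $Y=(\bigoplus_\alpha\ell_2^{n_\alpha})_E$ is negligible.}

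The factorizations on the blocks combine to give $U\in\B(X,Y)$ and $V\in\B(Y,X)$ with $\|U\|\le1/a$ and $\|V\|\le1$ such that $W=USV-I_Y$ has zero diagonal. Apply Lemma~\ref{L:paving} to $W$, or to $W^*$ if $E=c_0$. We obtain a finite partition of $\Lambda$ into sets $M$ with $\|P_MWP_M\|\le\eta/a$. The compression of $UTV$ to $Y_M$ is within $2\eta/a$ of the identity. So $I_{Y_M}$ factors through $T$ with constant $1/(a-2\eta)\le C$, and \eqref{eq:negl} applies.

\smallskip\noindent\textbf{Step 2.} For each $n$, choose a maximal family $\cF_n$ of pairwise disjoint $n$-blocks, and let $\Gamma_n$ be its union. If $\Gamma_n$ is infinite, then $|\cF_n|=|\Gamma_n|$. In particular, $E(\Gamma_1)$ is negligible by Step~1.

Now fix $n$ for which $|\Gamma_n|$ is minimal. We claim that $X_{\Gamma_n}$ is negligible. This is clear if $\Gamma_n$ is finite. Otherwise each family $\cF_m$ has at least $|\Gamma_n|$ members. The selection principle then provides pairwise disjoint sets $M_\gamma\in\cF_{\dim H_\gamma}$ ($\gamma\in\Gamma_n$), and Step~1 applies. Consequently
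\[
S-S'\in\I,\qquad\text{where }S'=P_{\Gamma\setminus\Gamma_n}SP_{\Gamma\setminus\Gamma_n}.
\]

\smallskip\noindent\textbf{Step 3.} Let $E=\ell_1$. By maximality of $\cF_n$, the identity on $\ell_2^n$ does not factor through any column $S'J_\gamma$ with constant $1/a$. Lemma~\ref{L:local} gives an integer $k$ and orthogonal projections $\pi_{\beta,\gamma}$ of rank at most $k$ such that the operator $R$ with matrix $(\pi_{\beta,\gamma}S'_{\beta,\gamma})$ satisfies $\|S'-R\|\le b$. Write $R=R'+R''$, where $R''=P_{\Gamma\setminus\Gamma_1}RP_{\Gamma\setminus\Gamma_1}$. By maximality of $\cF_1$,
\[
\|R''\|\le\|P_{\Gamma\setminus\Gamma_1}SP_{\Gamma\setminus\Gamma_1}\|\le a.
\]
It remains to show that $R'\in\I$, for then $\|T+\I\|\le\eta+b+a<1$.

If $\Gamma_1$ is finite, then $R'$ has finite rank. Otherwise, let $\Lambda$ be the set of positions of the non-zero entries of $R'$, and let $Z$ be the $\ell_1$-sum of the ranges of these entries. They have dimension at most $k$, so $Z$ is isomorphic to an $\ell_1$-space. We have $R'=W_2W_1$, where $W_1x=(R'_{\beta,\gamma}x_\gamma)_{(\beta,\gamma)\in\Lambda}\in Z$ and $W_2$ adds the components in each row $\beta$. Since columns are finite, the range of $W_2$ lies in $X_M$ for a set $M$ of cardinality $|\Gamma_1|$. This space is a quotient of $\ell_1(\Gamma_1)$. By the lifting property of $Z$, the operator $W_2$ factors through the negligible space $\ell_1(\Gamma_1)$, so $R'\in\I$.

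For $E=c_0$, perform the same construction with $S^*$, which has the same $n$-blocks as $S$. The operators $R'$, $R''$, $W_1$ and $W_2$ now have finite rows, so they are adjoints of operators between the corresponding $c_0$-sums. If $\Gamma_1$ is infinite, then $|\Lambda|\le|\Gamma_1|$ because both rows and columns are finite. Thus the preadjoint of $R'$ has finite rank or factors through $c_0(\Gamma_1)$, and we conclude as before.
\end{proof}

\begin{remark}\label{R:two}
The constant $2$ cannot be lowered. Let $X$ be the $\ell_1$-sum of the three spaces $X_0=(\bigoplus_n\ell_2^n)_{\ell_1}$, $X_1=(\bigoplus_{(\alpha,n)\in\omega_1\times\N}\ell_2^n)_{\ell_1}$ and $X_2=\ell_1(\omega_1)$. By Dvoretzky's theorem there are contractions $B_{\alpha,n}\colon\ell_2^n\to X_2$, bounded below by $1-1/n$, whose ranges have pairwise disjoint, finite supports. Let $S$ vanish on $X_0$ and $X_2$, and set $SJ_{\alpha,n}=J_n+B_{\alpha,n}$, where $J_n$ is the embedding into $X_0$. Let $\I_1$ be the ideal of operators with separable range, and let $\I_2$ be the closure of the ideal of operators factoring through $X_2$. Then $\|S\|\le2$ and $\|S+\I_j\|\le1$ for $j=1,2$.

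Given $R\in\I_1\cap\I_2$ and $n\in\N$, choose $\alpha$ such that the ranges of $R$ and $B_{\alpha,n}$ have disjoint supports. Then $\|S-R\|\ge\|I-Q_nRJ_{\alpha,n}\|+1-1/n$. As the spaces $\ell_2^n$ are not uniformly complemented in $X_2$, it follows that $\|S+\I_1\cap\I_2\|=2$. A non-zero idempotent modulo $\I_1\cap\I_2$ remains non-zero modulo $\I_1$ or $\I_2$. So $\B(X)/(\I_1\cap\I_2)$ fails the $C$-IFP for every $C<2$.
\end{remark}

\section{A finite-dimensional construction}\label{S:fd}

\noindent Fix $1\le p,q\le\infty$ with $p\notin\{2,q\}$. For $R\in\B(Y,Z)$ and $m\in\N$, set
\[
\tau_m(R)=\sup\Bigl\{\frac{|\tr(ARB)|}m:A\in\B(Z,\ell_p^m),\ B\in\B(\ell_p^m,Y),\ \|A\|,\|B\|\le1\Bigr\}.
\]
This seminorm satisfies $\tau_m(ARB)\le\|A\|\tau_m(R)\|B\|$ and $\tau_m(R)\le\|R\|\operatorname{rank}(R)/m$. For finite-dimensional $Y$ and $Z$, it is unchanged if we replace $R$ by $R^*$ and $p$ by $p'$.

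We shall construct an operator which is within $\delta$ of being dominated by a Hilbertian norm, but which is detected by a functional that is small on operators factoring through Hilbert spaces. The operator sums over the lines of the following finite geometry.

Let $d,k,n,w\in\N$. Since free groups are residually finite, there is a finite group $\Xi$ with elements $g_{i,c}$ ($i\in[n]$, $c\in[d]$) which satisfy no non-trivial reduced relation of length at most $2w$. Define the sets of \emph{points} and \emph{lines} by
\[
\cP=[k]\times[d]\times\Xi\qquad\text{and}\qquad\cL=[n]\times[k]\times\Xi.
\]
We regard the line $\lambda=(i,b,v)$ as the $d$-element set $\{(b,c,vg_{i,c}):c\in[d]\}\subseteq\cP$, and call $i$ its \emph{type}. The lines of type $i$ form a partition $\cL_i$ of $\cP$.

\begin{lemma}\label{L:forest}
For every set $\cF$ of at most $w$ lines, there are points $t(\lambda)\in\lambda$ such that the sets $\lambda\setminus\{t(\lambda)\}$ $(\lambda\in\cF)$ are pairwise disjoint.
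\end{lemma}

\begin{proof}
Suppose that the incidence graph between $\cF$ and $\cP$ contains a cycle $\lambda_1,t_1,\dots,\lambda_j,t_j$. Let $i_l$ be the type of $\lambda_l$, and let $c_l$ be the second coordinate of $t_l$. With indices taken modulo $j$, we have $i_l\ne i_{l+1}$ and $c_l\ne c_{l+1}$, and $\prod_{l=1}^jg_{i_l,c_l}g_{i_{l+1},c_l}^{-1}$ is the identity. This is a reduced relation of length $2j\le2w$, which is impossible. So the graph is a forest. Root each component at a point, and let $t(\lambda)$ be the parent of $\lambda$.
\end{proof}

We use this splitting much as one does in the standard norm estimates for sums of free generators; compare \cite{HP}.

\begin{proposition}\label{P:fd}
Suppose that $p>2$, and let $\delta\in(0,1)$ and $m_0\in\N$. There are an integer $m\ge m_0$, a space $F=L_p(\Omega)$ over a finite probability space, a space $G$ isometric to some $\ell_q^a(\ell_p^b)$, an operator $T\in\B(F,G)$ and a functional $\phi\in\B(F,G)^*$ such that:
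\begin{enumerate}[\normalfont(i)]
\item $\|\phi\|\le1$ and $\phi(T)=1$;
\item $|\phi(R)|\le2\delta^{-1}\tau_m(R)$ for every $R\in\B(F,G)$;
\item $\|Ty\|\le\delta\|y\|_p+2\|y\|_2$ for every $y\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $u=p$ if $p<\infty$, and $u=q$ if $p=\infty$; thus $u<\infty$. We choose the parameters in one of two ways.
\begin{itemize}
\item If $u\ge2$, take $k=1$, $d\ge m_0$ with $\delta d^{1/p'}\ge1$, and $n=\lfloor(\delta d^{1/p'})^u\rfloor$.
\item If $u<2$, so that $p=\infty$, take $k=n=m_0$ and $d=\lceil1/\delta\rceil$.
\end{itemize}
Set $m=kd$. In both cases $m\ge m_0$ and
\[
\eps:=(n/k)^{1/u}m^{1/p}d^{-1}\in[\delta/2,\delta].
\]
Choose $j\in\N$ with $(n/k)^{1/u}k^{1/2}j^{1/p-1/2}\le1$, and form the geometry above with $w=nj$.

Give $\Omega=[k]\times[d]\times\{\pm1\}^{\cP}$ the uniform probability. For a point $t=(b,c,v)$, let $h_t(b',c',\sigma)=\sigma_t$ if $(b',c')=(b,c)$, and $0$ otherwise. These functions are orthogonal, with $\|h_t\|_2^2=1/m$. For a line $\lambda=(i,b,v)$, set $f_\lambda=\sum_{t\in\lambda}h_t$. Then $|f_\lambda|$ is the indicator function of $\{b'=b\}$. Let $G=\K^{\cL}$ with the norm
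\[
\|x\|=\Bigl(\frac1k\sum_{i=1}^n\bigl\|x|_{\cL_i}\bigr\|_{\ell_p}^u\Bigr)^{1/u}.
\]
This space has the required form, and $\|x\|\le k^{-1/2}\|x\|_{\ell_2}$ for either choice of parameters. Define
\[
(Ty)(\lambda)=k\int_\Omega yf_\lambda\qquad\text{and}\qquad\phi(R)=\frac1{|\cL|}\sum_{\lambda\in\cL}(Rf_\lambda)(\lambda).
\]

(i). We have $\phi(T)=1$ because $\|f_\lambda\|_2^2=1/k$. If $u\ge2$, then $\|f_\lambda\|_p=1$ and $|x(\lambda)|\le\|x\|$, so $\|\phi\|\le1$. If $u<2$, choose a permutation $\pi$ of $[n]$ and an element $v\in\Xi$ uniformly at random, and set $\lambda_b=(\pi(b),b,v)$. The vector $y=\sum_b\xi_bf_{\lambda_b}$ has norm $1$ in $L_\infty(\Omega)$, and $x^*(x)=k^{-1}\sum_b\xi_bx(\lambda_b)$ defines a functional of norm at most $1$ on $G$. Since $\phi(R)=\Ex\,x^*(Ry)$, we again have $\|\phi\|\le1$.

(ii). Index $\ell_p^m$ by $[k]\times[d]$. For $v\in\Xi$, define $B_v\colon\ell_p^m\to F$ and $A_v\colon G\to\ell_p^m$ by
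\[
B_ve_{b,c}=h_{(b,c,v)},\qquad(A_vx)(b,c)=\sum_{\lambda\ni(b,c,v)}x(\lambda).
\]
Then $\|B_v\|=m^{-1/p}$. For each $i$, the $m$ points $(b,c,v)$ lie on distinct lines of type $i$. Hence
\[
\|A_vx\|\le\sum_i\|x|_{\cL_i}\|_{\ell_p}\le n^{1-1/u}k^{1/u}\|x\|.
\]
Counting incident pairs $t\in\lambda$ in two ways gives $\sum_v\tr(A_vRB_v)=nk|\Xi|\phi(R)$. Therefore
\[
|\phi(R)|\le\frac{m}{nk}\,m^{-1/p}n^{1-1/u}k^{1/u}\tau_m(R)=\frac{\tau_m(R)}\eps.
\]

(iii). Set $z_t=k\int yh_t$, so that $(Ty)(\lambda)=\sum_{t\in\lambda}z_t$. For fixed $(b,c)$, the numbers $dz_{(b,c,v)}$ ($v\in\Xi$) are Rademacher coefficients of $y(b,c,\cdot)$. Bessel's inequality therefore gives
\[
\|z\|_{\ell_p}\le m^{1/p}d^{-1}\|y\|_p\qquad\text{and}\qquad d\,\|z\|_{\ell_2}^2\le k\|y\|_2^2.
\]
Consequently, for pairwise disjoint sets $D_l\subseteq\cP$ with at most $d$ elements each,
\begin{equation}\label{eq:bessel}
\sum_l\Bigl|\sum_{t\in D_l}z_t\Bigr|^2\le k\|y\|_2^2.
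\end{equation}

Let $\cF$ consist of the $j$ lines of each type at which $|Ty|$ is largest (all of them if there are fewer), and take $t(\lambda)$ from Lemma~\ref{L:forest}. Write $Ty=x_1+x_2+x_3$, where $x_3$ is the part of $Ty$ supported outside $\cF$, and $x_1,x_2$ are supported on $\cF$, with
\[
x_1(\lambda)=z_{t(\lambda)},\qquad x_2(\lambda)=\sum_{t\in\lambda\setminus\{t(\lambda)\}}z_t.
\]
Lines of the same type are disjoint, so $\|x_1\|\le(n/k)^{1/u}\|z\|_{\ell_p}\le\eps\|y\|_p$. By \eqref{eq:bessel}, $\|x_2\|\le k^{-1/2}\|x_2\|_{\ell_2}\le\|y\|_2$. Applied to the lines of type $i$, \eqref{eq:bessel} shows that $x_3|_{\cL_i}$ has $\ell_2$-norm at most $k^{1/2}\|y\|_2$ and $\ell_\infty$-norm at most $(k/j)^{1/2}\|y\|_2$. So its $\ell_p$-norm is at most $k^{1/2}j^{1/p-1/2}\|y\|_2$, and $\|x_3\|\le\|y\|_2$ by the choice of $j$.
\end{proof}

We now record consequences which are invariant under duality, and so hold for $p<2$ as well.

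\begin{corollary}\label{C:fd}
Let $\delta\in(0,1)$ and $m_0\in\N$. There are $m\ge m_0$, spaces $F$ and $G$, each isometric to some $\ell_q^a(\ell_p^b)$, an operator $T\in\B(F,G)$ and $\phi\in\B(F,G)^*$ such that:
\begin{enumerate}[\normalfont(a)]
\item $\|T\|\le3$, $\|\phi\|\le1$ and $\phi(T)=1$;
\item $|\phi(R)|\le2\delta^{-1}\tau_m(R)$ for every $R\in\B(F,G)$;
\item $\tau_m(TST)\le2\delta^2$ for every contraction $S\in\B(G,F)$;
\item for all subspaces $F^0\subseteq F$ and $G^0\subseteq G$ with $\dim F^0\le\delta^{-2}$ and $\dim G/G^0\le\delta^{-2}$, the operator $F^0\to G/G^0$ induced by $T$ factors through a Hilbert space with constant $4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Taking adjoints turns the statement for $(p,q)$ into that for $(p',q')$, so we may suppose that $p>2$. Increase $m_0$ so that $8m_0^{1/p-1/2}\le\delta^2$, and apply Proposition~\ref{P:fd}. Then (a) and (b) hold.

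For (c), two applications of Proposition~\ref{P:fd}(iii) give
\[
\|TSTy\|\le\delta^2\|y\|_p+2\|y\|_2+2\|STy\|_2.
\]
Every operator $B\colon\ell_p^m\to F$ satisfies $\sum_l\|Be_l\|_2^2=\Ex\|\sum_l\xi_lBe_l\|_2^2\le\|B\|^2m^{2/p}$. Apply this to a contraction $B$ and to $STB$. We obtain $m^{-1}\sum_l\|TSTBe_l\|\le\delta^2+8m^{1/p-1/2}$, and (c) follows.

For (d), John's theorem provides a Hilbertian norm on $F^0$ with $\|y\|_p\le|y|\le\delta^{-1}\|y\|_p$. The Hilbertian norm $|y|_1=(\delta^2|y|^2+\|y\|_2^2)^{1/2}$ satisfies $|y|_1\le\sqrt2\|y\|_p$ and $\|Ty\|\le\sqrt5\,|y|_1$ for $y\in F^0$.
\end{proof}

The last ingredient is a form of the known fact that the spaces $\ell_p^m$ are not uniformly complemented in $E_q$-sums of Hilbert spaces. We include a proof which covers all exponents.

\begin{lemma}\label{L:theta}
The numbers $\theta_m=\sup_{N\in\N}\tau_m(I_{\ell_q^N(\ell_2^N)})$ tend to $0$.
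\end{lemma}

\begin{proof}
By duality we may suppose that $p>2$. Take contractions $B\colon\ell_p^m\to\ell_q^N(\ell_2^N)$ and $A\colon\ell_q^N(\ell_2^N)\to\ell_p^m$, and set $b_l=Be_l$ and $a_l=A^*e_l$. If $q<p$, then $\ell_q(\ell_2)$ has cotype $u=\max\{2,q\}<p$. Hence $m^{-1}|\tr(AB)|\le m^{-1}\sum_l\|b_l\|\le C_qm^{1/p-1/u}$.

Let $q>p$. For $r\in[N]$, let $\alpha_j(r)$ and $\beta_j(r)$ be the $j$th largest of the numbers $\|a_l(r)\|_2$ and $\|b_l(r)\|_2$ ($l\in[m]$), respectively. The rearrangement inequality and H\"older's inequality give
\[
|\tr(AB)|\le\sum_{j=1}^m\|\alpha_j\|_{q'}\|\beta_j\|_q.
\]
Clearly $\|\beta_j\|_q\le m^{1/q}$. Since $j\beta_j(r)^2\le\Ex\|\sum_l\xi_lb_l(r)\|_2^2$ and $q>2$, we also have $\|\beta_j\|_q\le j^{-1/2}m^{1/p}$.

Let $\zeta_l$ be independent, symmetric, $\{0,\pm1\}$-valued random variables, each non-zero with probability $1/j$. Then
\[
\Ex\Bigl\|\sum_l\zeta_la_l(r)\Bigr\|_2\ge\Ex\max_l|\zeta_l|\,\|a_l(r)\|_2\ge\frac{\alpha_j(r)}2,
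\]
so $\|\alpha_j\|_{q'}\le2\,\Ex\|(\zeta_l)\|_{p'}\le2(m/j)^{1/p'}$. Altogether,
\[
\theta_m\le2\sum_{j=1}^\infty j^{-1/p'}\min\{m^{1/q-1/p},j^{-1/2}\}.
\]
This tends to $0$ by dominated convergence, because $1/p'+1/2>1$.
\end{proof}

\section{The proof of Theorem~\ref{main}(ii)}\label{S:wild}

\begin{proposition}\label{P:sum}
Let $p\notin\{2,q\}$. Then $\B(Y,Z)$ contains an independent family for some complemented subspaces $Y$ and $Z$ of $(\bigoplus_n\ell_p^n)_{E_q}$.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{C:fd} recursively to obtain $\delta_s$, $m_s$, $F_s$, $G_s$, $T_s$ and $\phi_s$. At stage $s$, first choose $\delta_s<1/s$ with $\delta_s^{-2}\ge m_r$ for all $r<s$. Then use Lemma~\ref{L:theta} to take $m_s$ so large that
\[
4\theta_{m_s}+\frac3{m_s}\sum_{r<s}\dim F_r\le\delta_s^2.
\]
The spaces $Y=(\bigoplus_rF_r)_{E_q}$ and $Z=(\bigoplus_rG_r)_{E_q}$ are $E_q$-sums of finite-dimensional $\ell_p$-spaces, so they embed complementably in $(\bigoplus_n\ell_p^n)_{E_q}$. In the notation of Lemma~\ref{L:diag}, we claim that
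\begin{equation}\label{eq:offdiag}
\tau_{m_s}(T_N)\le\delta_s^2\qquad(s\notin N).
\end{equation}

The indices $r<s$ contribute at most $3m_s^{-1}\sum_{r<s}\dim F_r$, by the rank estimate. So it suffices to show that $\tau_{m_s}(T_N)\le4\theta_{m_s}$ when $\min N>s$. Take contractions $B\colon\ell_p^{m_s}\to Y$ and $A\colon Z\to\ell_p^{m_s}$. Since $P_{[r]}B\to B$ in norm, we may suppose that $N$ is finite. For $r\in N$, let $F_r^0$ be the range of $Q_rB$, and let $G_r^0=\ker(AJ_r)$. Then $AT_NB$ is a composition
\[
\ell_p^{m_s}\longrightarrow\Bigl(\bigoplus_{r\in N}F_r^0\Bigr)_{E_q}\longrightarrow\Bigl(\bigoplus_{r\in N}G_r/G_r^0\Bigr)_{E_q}\longrightarrow\ell_p^{m_s},
\]
in which the outer maps are contractions and the middle map is induced by the $T_r$. All the summands have dimension at most $m_s\le\delta_r^{-2}$. By Corollary~\ref{C:fd}(d), the middle map factors through a finite $E_q$-sum of finite-dimensional Hilbert spaces with constant $4$. This proves \eqref{eq:offdiag}.

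Next, let $S\in\B(Z,Y)$ be a contraction. If $s\in N$, put $T'=T_{N\setminus\{s\}}$ and write
\[
T_NST_N=T_{\{s\}}ST_{\{s\}}+T'ST_N+T_{\{s\}}ST'.
\]
Corollary~\ref{C:fd}(c) and \eqref{eq:offdiag} give $\tau_{m_s}(T_NST_N)\le8\delta_s^2$. For $s\notin N$, the same bound follows from \eqref{eq:offdiag} alone. By Corollary~\ref{C:fd}(b), all contractions $A\in\B(Z)$ and $B\in\B(Y)$ now satisfy
\[
|\phi_s(AT_NB)|\le2\delta_s\quad(s\notin N),\qquad|\phi_s(AT_NST_NB)|\le16\delta_s\quad(s\in\N).
\]
Hence Lemma~\ref{L:diag} applies.
\end{proof}

The other case rests on the following theorem, except at one endpoint. It is contained in \cite[proof of Proposition~1, and Sections~3--4]{FSZ}.

\begin{theorem}[Freeman, Schlumprecht and Zs\'ak]\label{T:FSZ}
Let $1\le p<q\le\infty$ with $(p,q)\ne(1,\infty)$. There are operators $T_\rho\in\B(E_p,E_q)$ $(\rho\in\R)$ such that no $T_\rho$ belongs to the closed linear span of $\{AT_\sigma B:\sigma\ne\rho,\ A\in\B(E_q),\ B\in\B(E_p)\}$.
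\end{theorem}

\begin{proposition}\label{P:pq}
For $1\le p<q\le\infty$, $\B(E_p,E_q)$ contains an independent family.
\end{proposition}

\begin{proof}
By Pitt's theorem, every $S\in\B(E_q,E_p)$ is compact. The closed span in Theorem~\ref{T:FSZ} contains the rank-one operators, and hence all compact operators. So the Hahn--Banach theorem shows that the family in that theorem is independent.

It remains to consider $\B(\ell_1,c_0)$. Use the geometry of Section~\ref{S:fd} with $k=1$ and $n=d$. It has $M=d|\Xi|$ points, $M$ lines and $Md$ incident pairs. There are signs $\sigma_{\lambda,t}$ ($t\in\lambda$) such that
\begin{equation}\label{eq:signs}
\Bigl|\sum_{t\in\lambda}\sigma_{\lambda,t}a_\lambda b_t\Bigr|\le8M\sqrt d\qquad(|a_\lambda|,|b_t|\le1),
\end{equation}
where the sum runs over all incident pairs. Indeed, choose the signs at random. For fixed $a_\lambda,b_t\in\{\pm1\}$, Hoeffding's inequality shows that the sum exceeds $2M\sqrt d$ with probability at most $e^{-2M}$, and $4^Me^{-2M}<1$. Convexity and separation of real and imaginary parts give \eqref{eq:signs}.

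Let $T\colon\ell_1(\cP)\to\ell_\infty(\cL)$ have the entries $\sigma_{\lambda,t}$ for $t\in\lambda$, and $0$ elsewhere. Set $\phi(R)=(Md)^{-1}\sum_{t\in\lambda}\sigma_{\lambda,t}R_{\lambda,t}$. Then $\|T\|=\|\phi\|=\phi(T)=1$. By \eqref{eq:signs}, $|\phi(R)|\le8d^{-1/2}\|R\|_{\mathrm{nuc}}$, where $\|\cdot\|_{\mathrm{nuc}}$ is the nuclear norm. Also $\|T\|_{\mathrm{nuc}}\le M$.

Choose such objects $T_s,\phi_s$ recursively, with parameters satisfying $w_s\ge M_r$ for $r<s$ and $\sqrt{d_s}\ge s(2+\sum_{r<s}M_r)$. Take the $\ell_1$-sum of the domains and the $c_0$-sum of the codomains, so that $T_N\in\B(\ell_1,c_0)$.

Suppose that $\min N>s$. By Lemma~\ref{L:forest}, the matrix formed by any $M_s$ rows of $T_N$ splits as $R'+R''$, where $R'$ has at most one non-zero entry in each row, and $R''$ has at most one in each column. Writing $R'=\Ex\,(R'\xi)\otimes\xi$ for a random sign vector $\xi$, we see that $\|R'\|_{\mathrm{nuc}}\le1$. By transposition, $\|R''\|_{\mathrm{nuc}}\le1$. Every contraction $A\colon c_0\to\ell_\infty^{M_s}$ lies in the closed convex hull of the contractions which depend on at most $M_s$ coordinates. Hence $\|AT_N\|_{\mathrm{nuc}}\le2$.

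It follows that, whenever $s\notin N$ and $A\in\B(c_0)$ and $B\in\B(\ell_1)$ are contractions,
\[
|\phi_s(AT_NB)|\le8d_s^{-1/2}\Bigl(2+\sum_{r<s}M_r\Bigr)\le\frac8s.
\]
The second condition in \eqref{eq:diag} holds because $AT_NST_NB$ is compact. So Lemma~\ref{L:diag} applies.
\end{proof}

This completes the proof of Theorem~\ref{main}. Corollary~\ref{ideals} follows from Propositions~\ref{P:wild}, \ref{P:sum} and~\ref{P:pq}, since the spaces in it are separable.

\section{The proof of Theorem~\ref{mainCK}}\label{S:CK}

\noindent Say that $R\in\B(Y)$ is \emph{$(\eps,L)$-dominated} if there is $V\in\B(c_0,Y)$ with $\|V\|\le L$ and
\[
\|R^*\mu\|\le\eps\|\mu\|+\|V^*\mu\|\qquad(\mu\in Y^*).
\]
This property passes from $R$ to $ARB$ for contractions $A\colon Y\to Y'$ and $B\colon Y'\to Y$. It also passes from a sequence of operators to the diagonal operator on the $c_0$-sum.

For $h\in\N$, let $K_h$ be the tree of sequences $t$ in $\N$ of length $|t|\le h$. Write $t|j$ for the initial segment of length $\min\{j,|t|\}$, and $\chi_t$ for the indicator function of the set of extensions of $t$, including $t$ itself. Give $K_h$ the coarsest topology which makes every $\chi_t$ continuous. Then $K_h$ is homeomorphic to $[0,\omega^h]$, so $C(K_h)\cong c_0$. The maps $t\mapsto t|j$ are continuous, and the immediate successors of a non-terminal node converge to that node.

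\begin{lemma}\label{L:tree}
Let $k,n\in\N$ with $k$ even, and set $h=kn$. There are a $(1/k,1)$-dominated contraction $T\in\B(C(K_h))$ and a functional $\phi\in\B(C(K_h))^*$ with $\|\phi\|\le2$ and $\phi(T)=1$ such that
\[
|\phi(R)|\le4\eps k+2L/n\qquad\text{whenever $R$ is $(\eps,L)$-dominated.}
\]
\end{lemma}

\begin{proof}
Define $(Tf)(t)=k^{-1}\sum_{i=1}^k(-1)^if(t|in)$. For $\mu\in C(K_h)^*=\ell_1(K_h)$,
\[
T^*\mu=\frac1k\Bigl(\sum_{i=1}^k(-1)^i\one_{\{|t|<in\}}\Bigr)\mu+\frac1k\sum_{i=1}^k(-1)^i\sum_{|t|=in}\mu(\chi_t)\delta_t.
\]
The function in parentheses takes only the values $0$ and $1$. The second term has norm $\|V^*\mu\|$, where $V$ is the contraction on $c_0(\{t:|t|\in\{n,2n,\dots,kn\}\})$ given by $Ve_t=\chi_t/k$. So $T$ is $(1/k,1)$-dominated.

Let $\lim_t$ denote the iterated limit $\lim_{t_1}\cdots\lim_{t_h}$ over $t\in\N^h$, taken along a fixed free ultrafilter. Set
\[
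g_t=\sum_{j=1}^h(-1)^{\lceil j/n\rceil}\chi_{t|j},\qquad\phi(R)=\frac2n\lim_t\,(Rg_t)(t).
\]
The values of $g_t$ lie in $[-n,0]$, so $\|\phi\|\le2$. Also $g_t(t|in)$ equals $-n$ for odd $i$ and $0$ for even $i$, so $\phi(T)=1$.

Let $R$ be $(\eps,L)$-dominated by means of $V$, and put $\mu_{t,j}=\delta_{t|j}-\delta_{t|(j-1)}$. The function $R\chi_{t|j}$ is continuous, and $\chi_{t|j}\to0$ weakly as $t_j\to\infty$. Hence
\[
\bigl|\lim_t(R\chi_{t|j})(t)\bigr|=\bigl|\lim_t\langle R\chi_{t|j},\mu_{t,j}\rangle\bigr|\le2\eps+\lim_t\|V^*\mu_{t,j}\|.
\]
As $t_j\to\infty$, the vectors $V^*\mu_{t,j}\in\ell_1$ tend to $0$ coordinatewise. Therefore
\[
\lim_t\|V^*\mu_{t,j}\|=\lim_t\|V^*\delta_{t|j}\|-\lim_t\|V^*\delta_{t|(j-1)}\|.
\]
Summing over $j$, we obtain $|\phi(R)|\le(2/n)(2\eps h+L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainCK}(i)]
We use the isomorphic classification of separable $C(K)$-spaces, due to Bessaga, Pe\l czy\'nski and Milutin; see \cite{Ro}. If $K^{(\omega)}=\emptyset$, then $C(K)$ is finite-dimensional or isomorphic to $c_0$, and hence tame. Otherwise $C(K)$ contains a complemented copy of $C[0,\omega^\omega]$; for ordinal intervals this is immediate.

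Set $k_s=(s+1)!$, and choose $n_s$ recursively as follows. For $r<s$, let $T_r$ and $\phi_r$ be given by Lemma~\ref{L:tree} with $h_r=k_rn_r$. Since $C(K_{h_r})\cong c_0$, there is $L_s\ge1$ such that $T_r$ is $(0,L_s)$-dominated for all $r<s$. Take $n_s\ge sL_s$. The space $Y=(\bigoplus_rC(K_{h_r}))_{c_0}$ is isometric to $C_0[0,\omega^\omega)$, so it embeds complementably in $C(K)$.

If $s\notin N$, then $T_N$ is $(1/k_{s+1},L_s)$-dominated. So for contractions $A,B\in\B(Y)$,
\[
|\phi_s(AT_NB)|\le4k_s/k_{s+1}+2L_s/n_s\le6/s.
\]
For arbitrary $s$, the operator $T_N$ is $(1/k_s,L_s)$-dominated, say by means of $V$. For a contraction $S\in\B(Y)$, it follows that
\[
\|(T_NST_N)^*\mu\|\le k_s^{-2}\|\mu\|+k_s^{-1}\|V^*\mu\|+\|(T_NSV)^*\mu\|.
\]
Thus $T_NST_N$ is $(k_s^{-2},2L_s)$-dominated, and $|\phi_s(AT_NST_NB)|\le4/k_s+4/s$. By Lemma~\ref{L:diag} and Proposition~\ref{P:wild}, $C(K)$ is wild.
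\end{proof}

For the second part, let $\cA$ be an almost disjoint family of infinite subsets of a countable set $D$. Recall that $C_0(K_{\cA})$ is the closed subspace of $\ell_\infty(D)$ spanned by $c_0(D)$ and the functions $\one_A$ ($A\in\cA$). Its quotient by $c_0(D)$ is isometric to $c_0(\cA)$, the functions $\one_A$ corresponding to the unit vectors.

\begin{proof}[Proof of Theorem~\ref{mainCK}(ii)]
Let $D$ consist of the pairs $(k,s)$, where $k\ge0$ is an integer and $s$ is a finite binary word. For $x\in\{0,1\}^\N$ and $k\ge1$, set
\[
A_{0,x}=\{(0,x|n):n\ge0\},\qquad A_{k,x}=\{(k,x|n):n\ge0,\ x_{n+k+1}=0\}.
\]
The infinite sets among these form an uncountable, almost disjoint family $\cA$. Put $X=C_0(K_{\cA})$, and let $\I$ be the closed ideal of operators on $X$ with separable range. Writing $B_X$ for the unit ball, define
\[
\nu(T)=\inf\{\eps>0:T[B_X]\subseteq\eps B_X+Z\text{ for some separable subspace }Z\subseteq X\}.
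\]
This is an outer variation in the sense of Astala \cite{As}. It is a submultiplicative seminorm with kernel $\I$, so it induces an algebra norm on $\B(X)/\I$.

For $k\ge1$, let $(T_kf)(k,s)=\sum_{u\in\{0,1\}^k}f(0,su0)$, where words are concatenated, and let $T_kf$ vanish at all other points. This operator leaves $c_0(D)$ invariant, maps $\one_{A_{0,x}}$ to $\one_{A_{k,x}}$, and annihilates $\one_{A_{j,x}}$ for $j\ge1$. So $T_k\in\B(X)$, and it induces a contraction on $c_0(\cA)$. Hence $\nu(T_k)\le1$.

Let $R\in\I$. Cover its range by countably many sets of diameter at most $1/2$. By Baire's theorem, there are a word $s$ and a set $\Lambda\subseteq\{0,1\}^\N$, dense among the extensions of $s$, such that
\[
\|R\one_{A_{0,x}}-R\one_{A_{0,y}}\|\le\tfrac12\qquad(x,y\in\Lambda).
\]
For each $u\in\{0,1\}^k$, choose $x_u,y_u\in\Lambda$ extending $su0$ and $su1$, respectively. The functions $\one_{A_{0,x_u}}-\one_{A_{0,y_u}}$ have norm $1$ and disjoint supports, so their sum $g$ has norm $1$. We have $(T_kg)(k,s)=2^k$ and $\|Rg\|\le2^{k-1}$. Therefore $\|T_k+\I\|\ge2^{k-1}$ for every $k$, and $\nu$ is not equivalent to the quotient norm.
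\end{proof}

\end{document}
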